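# The twelfth and fifth moments of Hecke L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the factor $T^\varepsilon$ in the Humphries–Khan twelfth moment bound by an explicit power of $\log T$. This follows from an estimate that is within one logarithm of its true order. We also prove the fifth moment bound $T^{2+\varepsilon}$, previously known only under Selberg's eigenvalue conjecture. It improves every moment of order $4<p<12$ by a power of $T$.

## 1. Results

Let $f$ be a Hecke cusp form for $\mathrm{SL}_2(\mathbb Z)$, either holomorphic of weight $k_f$ or a Maass form with spectral parameter $t_f$. Put $L_f=L(\frac12,f)$, which is nonnegative [KZ, KS], and
$$M(k)=\sum_{k_f=k}\frac{L_f^4}{L(1,\operatorname{ad}f)}.$$

To our knowledge, the best previous results are these.

* Humphries and Khan [HK] proved $\sum_{k_f\le T}L_f^{12}/L(1,\operatorname{ad}f)\ll T^{4+\varepsilon}$. The Maass analogue is due to Jutila [J2].
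* Frolenkov [F] proved $L_f\ll k_f^{1/3}(\log k_f)^{5/2}$, with the exponent as corrected in [HK].
* Khan [Kh] proved $\sum_{k_f\le T}L_f^5\ll T^{2+2\vartheta+\varepsilon}$, where $\vartheta=7/64$ is the Kim–Sarnak exponent towards Selberg's conjecture.

We improve all three.

**Theorem 1.** *For $T\ge2$ and $Z>0$,*
$$\sum_{k\le T}M(k)^2\ll T^3(\log T)^{12},\qquad \sum_{\substack{k\le T\\ M(k)\ge Z}}M(k)^2\ll\frac{T^4(\log T)^{18}}Z,\qquad \sum_{k\le T}M(k)^3\ll T^4(\log T)^{19}.\tag{1.1}$$
*These bounds also hold for Maass forms, with $k_f=k$ replaced by $k-1\le 2t_f<k$. For holomorphic forms we have*
$$\sum_{k_f\le T}\frac{L(\frac12,f)^{12}}{L(1,\operatorname{ad}f)}\ll T^4(\log T)^{25},\qquad L(\tfrac12,f)\ll k_f^{1/3}(\log k_f)^{9/4}.\tag{1.2}$$

Rudnick and Soundararajan [RS] showed that $M(k)\gg k(\log k)^6$ when $4\mid k$ and $k\ge12$. So the first bound in (1.1) has the correct order, and the third is within one factor of $\log T$ of the truth.

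We do not lower the exponent $4$ in (1.2). Doing so would give a sub-Weyl bound for $L_f$, which remains open.

**Theorem 2.** *Unconditionally,*
$$\sum_{k_f\le T}L(\tfrac12,f)^5\ll_\varepsilon T^{2+\varepsilon},$$
*and the same holds for Maass forms with $t_f\le T$.*

The inequalities of Hölder and Chebyshev, with $L(1,\operatorname{ad}f)\ll T^\varepsilon$ [I2], give the following.

**Corollary.** *In either family, for $5\le p\le12$ and $V>0$,*
$$\sum_f L_f^p\ll T^{(2p+4)/7+\varepsilon},\qquad \#\{f:L_f\ge V\}\ll T^\varepsilon\min(T^2V^{-5},T^4V^{-12}).$$

The exponent that follows from [HK] and [Kh] is larger by $(12-p)/32$. For the sixth moment, $2.473\ldots$ drops to $16/7=2.285\ldots$.

**Methods and credit.** Theorem 1 uses the reciprocity formula of Kuznetsov and Motohashi [M2], the root number trick of [M1, HK], the short interval approach to large values of [HB, I1], and a recursion in the spirit of [J2]. The new ingredient is Proposition 5. It replaces stationary phase by Plancherel's theorem and loses only a constant factor.

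Theorem 2 uses the passage from a fourth moment twisted by $\lambda_f(\ell)$ to one of level $\ell$, as in [KY1, BK, Kh]. The new ingredient is Proposition 7, which controls the exceptional spectrum. Its proof combines the level-switching induction of [DI, §8] with the use of $L$-functions at the smaller level, an idea that appears in [BHKM].

## 2. The Kuznetsov formula and test functions

Let $\mathcal A_+$ be the set of holomorphic Hecke cusp forms. Let $\mathcal A_-$ consist of the Hecke–Maass cusp forms and the Eisenstein series $E_t$, $t\in\mathbb R$, where $L(s,E_t)=\zeta(s+it)\zeta(s-it)$. The measure $df$ gives a cusp form mass $1/L(1,\operatorname{ad}f)$, and equals $dt/(2\pi|\zeta(1+2it)|^2)$ on Eisenstein series.

Put $\nu=\nu_f=k_f-1$ on $\mathcal A_+$ and $\nu_f=2|t_f|$ on $\mathcal A_-$. The root number $\epsilon_f$ is $i^{k_f}$ on $\mathcal A_+$ and the parity on $\mathcal A_-$. Note that $\epsilon_fL_f=L_f$. We write $\widehat G$ for the Mellin transform of $G$.

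For $f\in\mathcal A_+$ put $\mathcal J_f^-=0$ and
$$\mathcal J_f^+(x)=2\pi i^{k_f}J_\nu(x)=\epsilon_f\int_{-\pi}^{\pi}\sin(x\sin u)\sin(\nu u)\,du.\tag{2.1}$$
For $f\in\mathcal A_-$ and $t=t_f$ put
$$\begin{aligned}\mathcal J_f^+(x)&=\frac{\pi i}{\sinh\pi t}\big(J_{2it}(x)-J_{-2it}(x)\big)=2\int_{\mathbb R}\cos(x\cosh u)e^{i\nu u}du,\\ \mathcal J_f^-(x)&=4\epsilon_f\cosh(\pi t)K_{2it}(x)=2\epsilon_f\int_{\mathbb R}\cos(x\sinh u)e^{i\nu u}du.\end{aligned}\tag{2.2}$$
Let $G^\pm(f)=\int_0^\infty G(x)\mathcal J_f^\pm(x)\,dx/x$. If $x^jG^{(j)}(x)\ll\min(x,x^{-3/2})$ for $j\le3$, the Kuznetsov formula [BHKM, §2] states that
$$\sum_{c\ge1}\frac{S(m,\pm n;c)}cG\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\lambda_f(m)\lambda_f(n)G^\pm(f)\,df.\tag{2.3}$$

The kernels, and all truncations of the integrals in (2.2), are $O(1+|\log x|)$ uniformly in $f$, by the second derivative test. The kernels are eigenfunctions of $(x\partial_x)^2\pm x^2$ with eigenvalue of modulus $\nu^2$. Integration by parts therefore shows that
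$$x^jG^{(j)}(x)\ll\min(x^{1/2},x^{-80})\ \ (j\le60)\quad\Longrightarrow\quad G^\pm(f)\ll(1+\nu_f)^{-60}.\tag{2.4}$$

Our test functions have the form
$$F(x)=\int_0^\infty\phi(\xi)\sin(x\xi)\,d\xi,\qquad \phi\in C_c^\infty(-1,1)\text{ odd}.\tag{2.5}$$
They are odd Schwartz functions, and
$$\widehat F(s)=\Gamma(s)\sin(\pi s/2)\,\widehat\phi(1-s).\tag{2.6}$$
Call $F$ *admissible* if also $F(x)=O(x^{101})$ at $0$. Then $\widehat F$ is holomorphic for $\Re s>-101$ and decays rapidly in vertical strips.

**Lemma 3.** *Fix a sign, and let $\operatorname{sn}$ denote $\sin$ for $+$ and $\sinh$ for $-$. Let $h$ be an even Schwartz function such that*
$$A(u)=\pi^{-2}\int_0^\infty\nu h(\nu)\sin(\nu u)\,d\nu$$
*is supported in $[-\frac12,\frac12]$. Define $F$ by (2.5), where $\phi(\operatorname{sn}u)\operatorname{sn}'u=A(u)$ for $|u|\le\frac12$ and $\phi=0$ elsewhere. Then*
$$F^\pm(f)=\epsilon_fh(\nu_f)\mathbf 1_{f\in\mathcal A_\pm}.$$
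*If $h(l)=h(il)=0$ for $l=1,3,\dots,99$, then $F$ is admissible.*

*Proof.* On $\mathcal A_+$ use the Weber–Schafheitlin integral $\int_0^\infty J_\nu(x)\sin(x\xi)\,dx/x=\nu^{-1}\sin(\nu\arcsin\xi)$, valid for $0\le\xi\le1$. On $\mathcal A_-$ insert
$$\int_0^\infty F(x)\cos(x\xi)\frac{dx}x=\frac\pi2\int_{|\xi|}^\infty\phi$$
into (2.2) and integrate by parts. We find that $F^\pm$ vanishes on $\mathcal A_\mp$. On $\mathcal A_\pm$, Fourier inversion gives
$$F^\pm(f)=\frac{2\pi\epsilon_f}{\nu}\int_0^\infty A(u)\sin(\nu u)\,du=\epsilon_fh(\nu).\tag{2.7}$$
Finally, $F^{(2j+1)}(0)=(-1)^j\int_0^\infty A(u)(\operatorname{sn}u)^{2j+1}du$. Here $(\operatorname{sn}u)^{2j+1}$ is a linear combination of the $\operatorname{sn}(lu)$ with $l\le2j+1$ odd. The last claim follows from (2.7) with $\nu=l$ or $\nu=il$. ∎

## 3. Reciprocity

Put $\mathcal S^\pm(G)=\int L_f^4G^\pm(f)\,df$. The following is a form of the Kuznetsov–Motohashi formula [M2], [HK, Theorem 3.1]. We include its proof because we need both signs and the order of the poles.

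**Proposition 4.** *There are fixed polynomials $p_\pm$ of degree at most $6$ such that, for admissible $F$,*
$$\mathcal S^\pm(F)=\mathcal S^\pm(F_1)+\mathcal S^\mp(F_2)+\int_0^\infty F(x)p_\pm(\log x)\,dx+O(\|\phi\|_2).$$
*Here $F_i(x)=\frac1{2\pi i}\int_{(1/2)}\widehat F(s)\gamma_i(s)x^sds$, with*
$$\gamma_1(s)=\frac{\Gamma(\frac{1-s}2)^4}{\pi^24^s}\Big(1+\sin^2\frac{\pi s}2\Big),\qquad\gamma_2(s)=\frac{2\Gamma(\frac{1-s}2)^4}{\pi^24^s}\sin\frac{\pi s}2.$$

*Proof.* Let $z_j=w+jy$ for $1\le j\le4$, and $\Sigma=\sum z_j$. Then $\Sigma/2-z_j=z_{5-j}$. At first take $\Re w=3$, and $y\neq0$ small and purely imaginary. Put $\mathcal S_z^\pm(G)=\int\prod_jL(z_j,f)G^\pm(f)\,df$. By (2.3) and the Hecke relations,
$$\mathcal S_z^\pm(F)=\zeta(z_1+z_2)\zeta(z_3+z_4)\sum_{n_1,\dots,n_4,c}\frac{S(n_1n_2,\pm n_3n_4;c)}{c\prod_jn_j^{z_j}}F\Big(\frac{4\pi\sqrt{n_1n_2n_3n_4}}c\Big).\tag{3.1}$$

*Step 1: the functional equation.* For $(a,c)=1$, the Estermann function $D(\alpha,\beta;\frac ac)=\sum_{m,n}e(amn/c)m^{-\alpha}n^{-\beta}$ has poles only at $\alpha=1$ and $\beta=1$. Its residue at $\alpha=1$ is $c^{-\beta}\zeta(\beta)$. By [M1, Lemma 3.7] it equals
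$$2(2\pi)^{\alpha+\beta-2}c^{1-\alpha-\beta}\Gamma(1-\alpha)\Gamma(1-\beta)\sum_{\eta=\pm1}\eta\cos\frac{\pi(\alpha-\eta\beta)}2\,D\Big(1-\alpha,1-\beta;\frac{\eta\bar a}c\Big).$$
With $\alpha_j=z_j+s/2$, the sum in (3.1) is
$$\sum_c\sum_{a\bmod c}^{*}\frac1{2\pi i}\int_{(-2)}\widehat F(s)(4\pi)^{-s}c^{s-1}D\Big(\alpha_1,\alpha_2;\frac ac\Big)D\Big(\alpha_3,\alpha_4;\pm\frac{\bar a}c\Big)ds.$$
Move to $\Re s=-7$, apply the functional equation to both factors, and expand. All sums converge absolutely. Take $s+\Sigma-2$ as the new variable and use (3.1) in reverse. This gives
$$\mathcal S_z^\pm(F)=\mathcal S_z^\pm(F_{1,z})+\mathcal S_z^\mp(F_{2,z})+2\sum_j(4\pi)^{2z_j-2}\widehat F(2-2z_j)Y_j,\tag{3.2}$$
where
$$F_{i,z}(x)=\frac1{2\pi i}\int_{(1/2)}\widehat F(s+2-\Sigma)\gamma_{i,z}(s)x^sds,\qquad\gamma_{i,z}(s)=\frac{2^{\Sigma-2-2s}}{\pi^2}\,\omega_i\prod_j\Gamma\Big(z_j-\frac s2\Big).$$
With $c_{jl}=\cos\frac\pi2(s-z_j-z_l)$, the trigonometric factors are $\omega_1=\cos^2\frac{\pi y}2+c_{12}c_{34}$ and $\omega_2=(c_{12}+c_{34})\cos\frac{\pi y}2$.

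The last term of (3.2) comes from the poles $\alpha_j=1$. There the sum over $a$ produces Ramanujan sums $R_c(n)$. Use $\sum_cR_c(n)c^{-v}=\sigma_{1-v}(n)/\zeta(v)$, Ramanujan's identity for $\sum\sigma_a(n)\sigma_b(n)n^{-s}$, and analytic continuation. The result is
$$Y_j=\frac{\prod_{l\ne j}\zeta(1-z_j+z_l)\prod_{l<m;\ l,m\ne j}\zeta(z_l+z_m)}{\zeta(1+\Sigma-2z_j)}.$$

*Step 2: continuation.* Contour shifts show that $F_{i,z}$ satisfies the hypothesis of (2.4), locally uniformly for $\frac13<\Re w\le3$ and small $y$. Continue (3.2) to $\frac12<\Re w<\frac34$, crossing $\Re w=1$ at $w=1+i$. In each of the three Eisenstein integrals, the poles $t=\pm i(1-z_j)$ cross the real line. If $g(t)$ is the transform occurring in that integral, the extra term is a constant times
$$\sum_jg(i(1-z_j))Z_j,\qquad Z_j=\frac{\prod_{l\ne j}\zeta(1-z_j+z_l)\zeta(z_j+z_l-1)}{\zeta(3-2z_j)}.$$

On the left side of (3.2), the computation leading to (2.7) shows that $g$ is entire and is $O(\|\phi\|_2)$ for $|t|\le1$. On the right side, the Mellin transforms of the Bessel kernels give, for $|\Im t|<\frac12$,
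$$g(t)=\frac1{2\pi i}\int_{(1)}\widehat F(s+2-\Sigma)\gamma_{i,z}(s)\,2^s\,\Gamma(\tfrac s2+it)\Gamma(\tfrac s2-it)\,\chi\,ds,$$
where $\chi=\cos\frac{\pi s}2$ for $\mathcal J^+$ and $\chi=\cosh\pi t$ for $\mathcal J^-$. Put $t=i(1-z_j)$ and move to $\Re s=\frac12$. The only pole crossed is $s=2-2z_j$. Its residue is a fixed holomorphic function of $z$ times
$$\widehat F(4-2z_j-\Sigma)\cos(\pi z_j)\prod_l\Gamma(z_l+z_j-1).\tag{3.3}$$

*Step 3: the central point.* Every term is now meromorphic near $(w,y)=(\frac12,0)$, and the three spectral integrals are holomorphic there. Set $w=\frac12$ and take the constant term of the Laurent expansion in $y$.

The pole of $Y_j$ has order at most $6$. The poles of $Z_j$ and of (3.3) each have order at most $3$, since the cosine vanishes at $y=0$. So the terms with $Y_j$ or (3.3) give a fixed linear combination of the $\widehat F^{(m)}(1)$ with $m\le6$. This is the integral involving $p_\pm$.

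In the remaining $s$-integrals, move to $\Re(s+2-\Sigma)=\frac12$. By Stirling's formula the integrand is $O(|\widehat F(\frac12+i\tau)|/(1+|\tau|))$ for small $y$. By Cauchy–Schwarz and Plancherel, these integrals are $O(\|F\|_2)=O(\|\phi\|_2)$. Cauchy's estimate on a fixed small circle in $y$ completes the proof. ∎

## 4. The dual moment

Define
$$\mathcal M(n)=\int_{n-1\le\nu_f<n}L_f^4\,df,\qquad\beta(Y)=\sum_{n\ge1}\frac{\mathcal M(n)^2}{n^2(1+n/Y)^2}\qquad(Y\ge1),$$
where the integral is over $\mathcal A_+\cup\mathcal A_-$. It is known that $\mathcal M(n)\ll n^{4/3+\varepsilon}$. See [HK, §6] for holomorphic forms and [J1] for Maass forms, and use Weyl's bound for $\zeta$ for the Eisenstein series. Hence
$$1\ll\beta(Y)\ll Y^{7/4}.\tag{4.1}$$

**Proposition 5.** *Let $H,Y\ge1$, and let $F$ be admissible. Suppose that $\phi$ is supported in $[-1/H,1/H]$, with $\|\phi\|_2\le B$ and $\|\xi\phi'\|_2\le YB$. Then, for $i=1,2$ and both signs,*
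$$\mathcal S^\pm(F_i)\ll BH^{-1/2}\beta(Y)^{1/2}$$
*with an absolute constant.*

*Proof.* Put $B_j=BH^{-1/2}Y^{j-1}$ for $j=1,2$, and
$$U_c(\xi)=\int_0^\infty F_i(x)\cos(x\xi)\frac{dx}x,\qquad U_s(\xi)=\int_0^\infty F_i(x)(\sin x\xi-x\xi)\frac{dx}x.$$
These are $C^2$ functions on $\mathbb R$. For $\xi>0$ and $j=1,2$, the Mellin transforms of cosine and sine give
$$(-\xi)^jU^{(j)}(\xi)=\frac1{2\pi i}\int_{(\sigma)}\widehat F(s)\gamma_i(s)\Gamma(s+j)\operatorname{trig}\Big(\frac{\pi s}2\Big)\xi^{-s}ds.$$
For $U=U_c$ we have $\operatorname{trig}=\cos$. We may take $\sigma=\frac12$ or $\sigma=-\frac32$, as there is no pole between these lines. For $U=U_s$ we have $\operatorname{trig}=\sin$ and $\sigma=-\frac32$. The pole at $s=-1$ accounts for the subtracted term $x\xi$.

By (2.6) and Stirling's formula, the factor multiplying $\widehat\phi(1-s)\xi^{-s}$ is
$$\ll|s|^{\sigma-1/2}\,|s|^{-2\sigma}\,|s|^{\sigma+j-1/2}=|s|^{j-1}.$$
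Apply Plancherel's theorem for the Mellin transform. Since $\xi^{1-2\sigma}\le H^{2\sigma-1}$ on the support of $\phi$, we get
$$\int_0^\infty|\xi^jU^{(j)}(\xi)|^2\Big(\frac\xi H\Big)^{2\sigma}\frac{d\xi}\xi\ll B_j^2.\tag{4.2}$$
The case $\sigma=-\frac32$ gives $\|U^{(j)}\|_{L^2[-2,2]}\ll B_j$. Hence also $\sup_{[-2,2]}|U'|\ll B_2$.

Let $G(u)=U(\xi(u))$ be one of $U_c(\cosh u)$, $U_c(\sinh u)$ and $U_s(\sin u)$. Then $G'=U'\xi'$ and $G''=U''\xi'^2+U'\xi''$. Consider the interval $[-1,1]$ in the first two cases and $[-\pi,\pi]$ in the third. On it we have $\|G^{(j)}\|_2\ll B_j$: change variables in the terms containing $\xi'$, and use the supremum bound in the other term.

In the first two cases, for $l\ge1$ and $l\le|u|\le l+1$, we have $|\xi|\asymp|\xi'|\asymp e^l$. By (4.2), the $L^2$ norm of $G^{(j)}$ on this set is
$$\ll B_j\min\big((e^l/H)^{3/2},(H/e^l)^{1/2}\big).$$
Consequently $\sum_{l\in\mathbb Z}\|G^{(j)}\|_{L^2[l,l+1]}\ll B_j$.

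For any function $g$,
$$\Big(\sum_n\sup_{n-1\le\nu\le n}\Big|\int_{\mathbb R} g(u)e^{i\nu u}du\Big|^2\Big)^{1/2}\ll\sum_l\|g\|_{L^2[l,l+1]}.\tag{4.3}$$
For $g$ supported in $[0,1]$ this follows from the Sobolev inequality on unit intervals and Plancherel's theorem. The general case follows by translation and Minkowski's inequality.

On $\mathcal A_-$, (2.2) gives $\nu^j|F_i^\pm(f)|=2|\int G^{(j)}(u)e^{i\nu u}du|$, and we apply (4.3). On $\mathcal A_+$ we have $\nu\ge11$, so (2.1) gives $F_i^+(f)=\epsilon_f\int_{-\pi}^\pi U_s(\sin u)\sin(\nu u)\,du$. Here we integrate by parts and apply Bessel's inequality. Combining $j=1$ and $j=2$,
$$\sum_{n\ge1}\ \sup_{n-1\le\nu_f<n}\nu_f^2(1+\nu_f/Y)^2|F_i^\pm(f)|^2\ll B_1^2.$$

By Cauchy–Schwarz, the range $\nu_f\ge1$ contributes $O(B_1\beta(Y)^{1/2})$ to $\mathcal S^\pm(F_i)$. The range $\nu_f<1$ contains only Eisenstein series, for which $df\ll t^2dt$. It therefore contributes $O(B_1)$. ∎

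## 5. Proof of Theorem 1

It suffices to prove (1.1) with $\mathcal M$ in place of $M$, and then to deduce (1.2).

**Step 1: short intervals.** Let $K\ge200$ and $1\le H\le K$. Put $K_r=K+rH$. Split $(K,2K]$ into the $O(K/H)$ blocks $(K_{r-1},K_r]\cap(K,2K]$, and let $m_r$ be the sum of $\mathcal M(n)$ over the $r$-th block. We claim that for all $c_r\ge0$,
$$\sum_rc_rm_r\ll KH(\log K)^6\|c\|_1+K\beta(K/H)^{1/2}\|c\|_2.\tag{5.1}$$

Fix an even Schwartz function $\kappa\ge0$ with $\kappa\ge1$ on $[-2,2]$, such that $\int\kappa(\nu)e^{i\nu u}d\nu$ vanishes for $|u|\ge\frac12$. Put
$$h(\nu)=\prod_{l=1,3,\dots,99}\Big(\frac{\nu^4-l^4}{K^4}\Big)^2\sum_rc_r\Big(\kappa\Big(\frac{\nu-K_r}H\Big)+\kappa\Big(\frac{\nu+K_r}H\Big)\Big).$$
Then $h\ge0$ and $\sum c_rm_r\ll\int L_f^4h(\nu_f)\,df$. For each sign, Lemma 3 gives an admissible $F$ with
$$\int_{\mathcal A_\pm}L_f^4h(\nu_f)\,df=\mathcal S^\pm(F).$$
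Here $A$ is supported in $|u|\le1/(2H)$, so $\phi$ is supported in $[-1/H,1/H]$.

The rapid decay of $\kappa$ gives, for $\nu\ge0$,
$$(1+\nu/K)^{10}h(\nu)\ll\sum_rc_r(1+|\nu-K_r|/H)^{-2}.$$
Hence $\|\nu^jh\|_2\ll K^jH^{1/2}\|c\|_2$ for $j=1,2$. By Plancherel, Proposition 5 applies with $B\asymp KH^{1/2}\|c\|_2$ and $Y=K/H$. This gives the second term of (5.1). The error $O(B)$ in Proposition 4 is absorbed by the first term.

By (2.6), the polynomial term in Proposition 4 is a fixed linear combination of the integrals
$$\int_0^1A(u)\frac{(\log\operatorname{sn}u)^m}{\operatorname{sn}u}du=\frac1{\pi^2}\int_0^\infty\nu h(\nu)\int_0^1\sin(\nu u)\frac{(\log\operatorname{sn}u)^m}{\operatorname{sn}u}\,du\,d\nu\qquad(m\le6).$$
The inner integral is $O(\log^6(2+\nu))$. To see this, use $|\sin\nu u|\le\nu u$ for $u\le1/(2+\nu)$, and integrate by parts on the rest. So the polynomial term is $O(KH(\log K)^6\|c\|_1)$, which proves (5.1).

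**Step 2: the mean square.** Take $c_r=m_r$ and use $\|c\|_1\ll(K/H)^{1/2}\|c\|_2$. This gives
$$\sum_{K<n\le2K}\mathcal M(n)^2\le\sum_rm_r^2\ll HK^3(\log K)^{12}+K^2\beta(K/H).\tag{5.2}$$
Fix $H\ge200$, and insert (5.2) with $K=2^iH$ into the definition of $\beta$. With $\beta_0(Y)=Y\log^{12}(2Y)$ we obtain
$$\beta\le C_H\beta_0+\mathcal T\beta,\qquad(\mathcal Tg)(Y)=C\sum_{i\ge0}\frac{g(2^i)}{(1+2^iH/Y)^2},$$
where $C$ does not depend on $H$.

For $g=\beta_0$ and for $g(Y)=Y^{7/4}$ we have $g(2^i)\le H^{-1}g(2^iH)$, and hence $\mathcal Tg\ll g/H$. Choose the constant $H$ so large that $\mathcal Tg\le g/2$ for both functions. Iterating $j$ times and using (4.1),
$$\beta(Y)\le2C_H\beta_0(Y)+O(2^{-j}Y^{7/4}).$$
Letting $j\to\infty$ gives $\beta(Y)\ll Y\log^{12}(2Y)$. This implies the first bound of (1.1).

**Step 3: large values.** For all $1\le H\le K$, inequality (5.1) now reads
$$\sum_rc_rm_r\le C_0(\log K)^6\big(KH\|c\|_1+K^{3/2}H^{-1/2}\|c\|_2\big).\tag{5.3}$$
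Taking a single block and $H=K^{1/3}$ gives
$$\mathcal M(n)\le2C_0K^{4/3}(\log K)^6\qquad(K<n\le2K).\tag{5.4}$$
We claim that
$$\sum_{K<n\le2K,\ \mathcal M(n)\ge Z}\mathcal M(n)^2\ll K^4(\log K)^{18}/Z.\tag{5.5}$$

Put $H=Z/(2C_0K\log^6K)$. If $H<1$, then (5.5) follows from Step 2. If $H>K$, the sum is empty by (5.4). Otherwise take $c_r=m_r\mathbf 1_{m_r\ge Z}$ in (5.3). The left side is $\|c\|_2^2$, and the first term on the right is $\frac12Z\|c\|_1\le\frac12\|c\|_2^2$. Therefore
$$\|c\|_2^2\ll K^3(\log K)^{12}/H\ll K^4(\log K)^{18}/Z.$$
The sum in (5.5) is at most $\|c\|_2^2$, so the claim follows.

Dyadic summation gives the second bound of (1.1). For the third, write
$$\sum_{n\le T}\mathcal M(n)^3=\int_0^\infty\sum_{n\le T,\ \mathcal M(n)\ge Z}\mathcal M(n)^2\,dZ.$$
Use the first bound for $Z\le T$ and the second for $T<Z\ll T^2$. The integrand vanishes beyond that range.

Finally, holomorphic forms satisfy $L(1,\operatorname{ad}f)\ll(\log k_f)^3$ [LW, Proposition 3.2]. Hence
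$$\sum_{k_f=k}\frac{L_f^{12}}{L(1,\operatorname{ad}f)}\ll(\log k)^6M(k)^3,\qquad L_f^4\ll(\log k_f)^3M(k_f).$$
Together with (1.1) and (5.4), this proves (1.2). ∎

## 6. The exceptional spectrum

From now on we use the usual $\varepsilon$-convention. All parameters are $T^{O(1)}$, the notation $X\preccurlyeq Y$ means $X\ll T^\varepsilon Y$, and negligible errors are suppressed.

A *weight* is a smooth function, supported in a fixed compact subset of $(0,\infty)^d$, whose derivatives of order $j$ are $O_j(T^{j\varepsilon})$. Its Mellin transform is negligible beyond height $T^\varepsilon$. So Mellin inversion separates its variables at a cost $\preccurlyeq1$.

Let $\mathcal E(q)$ be the set of Maass newforms $g$ for $\Gamma_0(q)$ with $t_g=i\theta_g$ and $\theta_g>0$. Selberg proved that $\theta_g\le\frac14$. For $q\mid\ell$, let $V_g$ be the span of the forms $g(vz)$ with $v\mid\ell/q$. These spaces give an orthogonal decomposition of the exceptional spectrum of level $\ell$, and the Atkin–Lehner involutions preserve them.

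We normalise Fourier coefficients $\rho_\psi(n)$ as in [BHKM, §2], and write $\psi[a]=\sum a_n\rho_\psi(n)$. We need two known facts.

**(O) Oldforms.** Every unit vector $\psi\in V_g$ satisfies
$$\rho_\psi(n)=\sum_{v\mid(n,\ell/q)}x_vv^{1/2}\lambda_g(n/v),\qquad x_v\ll\ell^{-1/2+\varepsilon}.$$
If $\ell=q$, then $|x_1|\gg q^{-1/2-\varepsilon}$. This follows from the explicit orthonormal basis in [BK, §3] and [BHKM, §2], together with $L(1,\operatorname{ad}g)=q^{o(1)}$ [HL, I2].

**(K) Kuznetsov formula and large sieve.** Let $\ell=rs$ with $(r,s)=1$. Let $\Phi(x)=W(Xx)$, where $W$ is a weight and $X\ge1$. For sequences $a,b$ supported on $[1,N]$,
$$\sum_{m,n}a_mb_n\sum_{(c,r)=1}\frac{S(m\bar r,\pm n;sc)}{sc\sqrt r}\Phi\Big(\frac{4\pi\sqrt{mn}}{sc\sqrt r}\Big)=\sum_\psi\Phi^\pm(\psi)\,\psi[a]\,(w_r\psi)[b]+O\Big(T^\varepsilon\Big(1+\frac N\ell\Big)\|a\|_2\|b\|_2\Big).$$
Here $\psi$ runs over orthonormal bases of the spaces $V_g$ with real coefficients, and $w_r$ is the Atkin–Lehner involution.

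Indeed, the left side is the Kloosterman side of the Kuznetsov formula at the cusps $\infty$ and $1/s$ of $\Gamma_0(\ell)$; see [DI, Theorem 1] and [KY2]. On the non-exceptional spectrum, the transforms are $\preccurlyeq1$ and decay rapidly beyond $T^\varepsilon$, by the argument for (2.4). The error term then comes from the large sieve [DI, Theorem 2]. At either cusp, this bounds the spectral mean square up to height $R\ge1$ by $O((R^2+N^{1+\varepsilon}/\ell)\|a\|_2^2)$.

At $t=i\theta$ with $0<\theta\le\frac14$, the power series of the Bessel functions give two uniform bounds. We have $\mathcal J^\pm(x)\ll x^{-2\theta}(1+|\log x|)$ for $x\ll1$. We also have $\mathcal J^+(x)\gg x^{-2\theta}$ for $x\le x_0$, with $x_0$ absolute. Thus $\Phi^\pm(\psi)\preccurlyeq X^{2\theta_g}$. If $W\ge0$ is fixed, nonzero and supported in $(0,x_0)$, then $\Phi^+(\psi)\gg X^{2\theta_g}$.

Let $d(n)$ be the divisor function, and put $\Lambda_g=\int_{|t|\le T^\varepsilon}|L(\frac12+it,g)|^4dt$.

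**Lemma 6.** *For a unit vector $\psi\in V_g$ of level $\ell$, integers $a,b\ge1$ and a weight $W$,*
$$\sum_n\frac{d(bn)\rho_\psi(an)}{\sqrt n}W\Big(\frac nN\Big)\preccurlyeq\Big(\frac a\ell\Big)^{1/2}\Lambda_g^{1/2}.$$

*Proof.* Insert (O), and put $a'=a/(a,v)$ and $v'=v/(a,v)$. Since $v\mid an$ exactly when $v'\mid n$, the term indexed by $v$ has Dirichlet series
$$x_vv^{1/2}v'^{-z}\sum_nd(bv'n)\lambda_g(a'n)n^{-z}.$$
Compare its Euler factors with those of $\sum d(n)\lambda_g(n)n^{-z}=L(z,g)^2/\zeta^{(q)}(2z)$, using the known bound $|\lambda_g(n)|\le d(n)n^{1/4}$. The sum over $n$ equals $L(z,g)^2/\zeta^{(q)}(2z)$ times a finite Euler product, which is holomorphic and $\preccurlyeq a'^{1/4}$ for $\Re z\ge\frac12$.

On $\Re z=\frac12$ we have $|v^{1/2}v'^{-z}|a'^{1/4}\le a^{1/2}$. Apply Mellin inversion on this line, the bound $1/\zeta(1+it)\ll\log(2+|t|)$, and Cauchy–Schwarz. ∎

**Proposition 7.** *For every $\alpha>1$ there is $J$ such that, for all $Q\ge1$ and $t\in\mathbb R$,*
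$$E(Q,t):=\sum_{q\le Q}\frac1q\sum_{g\in\mathcal E(q)}Q^{2\theta_g}|L(\tfrac12+it,g)|^4\ll_\alpha Q^\alpha(1+|t|)^J.$$

For comparison, Watt's large sieve [W] corresponds to the weight $Q^{\theta_g}$ in place of $Q^{2\theta_g}$; see [P, §1.1].

*Proof.* The assertion holds for $\alpha=3$, by the convexity bound and $\#\mathcal E(q)\ll q^{1+\varepsilon}$. Suppose it holds for some $\alpha>1$. We prove it for every exponent greater than $(1+\alpha)/2$. Finitely many iterations then reach any given exponent above $1$.

Since $\theta_g\le\frac14$, the levels $q\le Q/2$ contribute at most $\sqrt2E(Q/2,t)$. So it suffices to treat $Q/2<q\le Q$. Take $T=Q$, with $\varepsilon$ small in terms of the current $J$. The case $|t|>Q^\varepsilon$ follows from the hypothesis by enlarging $J$, so assume $|t|\le Q^\varepsilon$.

Apply the approximate functional equation [IK, Theorem 5.3] to $L(z,g)^2$. Follow it with a dyadic partition, Mellin inversion and (O). With $g$ normalised to be a unit vector, this gives
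$$\frac1q|L(\tfrac12+it,g)|^4\preccurlyeq\sum_{N\le Q^{1+\varepsilon}\text{ dyadic}}\int_{|y|\le Q^\varepsilon}|g[a]|^2dy,\qquad a_n=\frac{d(n)}{n^{1/2+iy}}W_0\Big(\frac nN\Big).$$
The weight $W_0$ is fixed, so $a$ is independent of $q$ and $g$. Also $\|a\|_2\preccurlyeq1$.

Put $X=Q^{1/\alpha}$, and choose $\Phi$ with $\Phi^+(\psi)\gg X^{2\theta_g}$. Fix a weight $U\ge0$ equal to $1$ on $[\frac12,1]$. By (K) with $r=1$, $s=q$, and positivity,
$$\sum_{Q/2<q\le Q}\sum_{g\in\mathcal E(q)}X^{2\theta_g}|g[a]|^2\preccurlyeq Q+|\mathcal R|,$$
where
$$\mathcal R=\sum_{q,c}U\Big(\frac qQ\Big)\sum_{m,n}\overline{a_m}a_n\frac{S(m,n;qc)}{qc}\Phi\Big(\frac{4\pi\sqrt{mn}}{qc}\Big).$$
Only $c\asymp NX/Q$ occur, so $c\le C:=XQ^\varepsilon$.

With $x=4\pi\sqrt{mn}/(qc)$, write
$$U\Big(\frac qQ\Big)=\frac1{2\pi}\int_{\mathbb R}\widehat U(i\tau)\Big(\frac{cQx}{4\pi\sqrt{mn}}\Big)^{i\tau}d\tau.$$
For fixed $c$ and $\tau$, apply (K) to the sum over $q$, now at level $c$ and with test function $\Phi(x)x^{i\tau}$. Estimate its exceptional part by Lemma 6. This gives
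$$\mathcal R\preccurlyeq\sum_{c\le C}\Big(1+\frac Nc+\frac1c\sum_{q'\mid c}\sum_{g\in\mathcal E(q')}X^{2\theta_g}\Lambda_g\Big)\preccurlyeq Q+\int_{|t'|\le Q^\varepsilon}E(C,t')\,dt'.$$
By the hypothesis, this is $\preccurlyeq Q+X^\alpha\ll Q$.

Replacing $X^{2\theta_g}$ by $Q^{2\theta_g}$ costs at most $(Q/X)^{1/2}$. The resulting exponent of $Q$ is $1+\frac12(1-\frac1\alpha)+\varepsilon\le\frac{1+\alpha}2+\varepsilon$. ∎

## 7. Proof of Theorem 2

**Lemma 8.** *Fix a sign and a weight $W$. There is a weight $W^*$ such that $F(x)=TW^*(x/T)$ satisfies*
$$F^\pm(f)=\epsilon_fW(\nu_f/T)\mathbf 1_{f\in\mathcal A_\pm}+O\big(T^{-100}(1+\nu_f)^{-60}\big).$$

*Proof.* For $h(\nu)=W(|\nu|/T)$ we have $A(u)=T^2A_0(Tu)$, where $A_0$ is the sine transform of $\pi^{-2}yW(y)$. Cut $A$ off smoothly to $[-\frac12,\frac12]$. This changes $h$ negligibly in every Schwartz seminorm. Now apply Lemma 3. Up to a negligible Schwartz function, $T^{-2}\phi(v/T)$ is concentrated on $|v|\le T^\varepsilon$, where it equals
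$$A_0\big(T\operatorname{sn}^{-1}(v/T)\big)\,(\operatorname{sn}^{-1})'(v/T).$$

Since $T\operatorname{sn}^{-1}(v/T)=v+O(v^3/T^2)$, Taylor's theorem writes this function as $\sum_{j<j_0}T^{-2j}D_jA_0$ plus a remainder. The $D_j$ are fixed parity-preserving differential operators with polynomial coefficients. For large $j_0$, the remainder is $O(T^{-200})$ in any prescribed finite set of Schwartz seminorms. Its contribution is acceptable by (2.4).

The sine transform of $D_jA_0$ is a differential operator with polynomial coefficients applied to $yW(y)$. It is therefore supported in the support of $W$, and the finite sum gives $W^*$. ∎

By positivity and $L(1,\operatorname{ad}f)\preccurlyeq1$, it suffices to show that
$$\int_{\mathcal A_\pm}U(\nu_f/T)L_f^5\,df\preccurlyeq T^2\tag{7.1}$$
for each fixed weight $U\ge0$.

**Step 1: reduction to Kloosterman sums.** For $\nu_f\asymp T$, the approximate functional equation gives
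$$L_f^2=\sum_n\frac{d(n)\lambda_f(n)}{\sqrt n}V_2(n,\nu_f),\qquad L_f^5=\epsilon_f(L_f^2)^2\sum_\ell\frac{\lambda_f(\ell)}{\sqrt\ell}V_1(\ell,\nu_f).$$
Here $(x\partial_x)^a(\nu\partial_\nu)^bV_j(x,\nu)\preccurlyeq(1+x/T^j)^{-R}$ for all fixed $a,b,R$. When $\epsilon_f=-1$, both sides of the second identity vanish.

The same $V_j$ serve for all of $\mathcal A_-$. Indeed, parity enters the functional equation only through the factor $\epsilon_f\cosh\pi t_f-\cos\pi z$, whose second term is exponentially smaller than the first. The polar terms for $E_t$ are also exponentially small.

Insert dyadic partitions and separate variables. Then use
$$\lambda_f(m)\lambda_f(\ell)=\sum_{v\mid(m,\ell)}\lambda_f(m\ell/v^2),\qquad d(vm)=\sum_{b\mid(v,m)}\mu(b)d(v/b)d(m/b).$$
Writing $m=vbm'$ and $\ell=v\ell'$, the quantity $d(m)\lambda_f(m)\lambda_f(\ell)/\sqrt{m\ell}$ is replaced by terms
$$\frac{\mu(b)d(v/b)}v\cdot\frac{d(m')\lambda_f(b\ell'm')}{\sqrt{b\ell'm'}}\qquad(b\mid v).$$
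The sum of the absolute value of the first factor is $\preccurlyeq1$, and $b\ell'\le\ell\le Q:=T^{1+\varepsilon}$.

Rename $b\ell'$ as $\ell$ and $m'$ as $m$. Apply Lemma 8 and (2.3), and separate variables again. Then (7.1) follows once we show that
$$\sum_{\ell\le Q}\ell^{-1/2}|\mathcal K(\ell)|\preccurlyeq T,\tag{7.2}$$
where
$$\mathcal K(\ell)=\frac1{\sqrt{MN}}\sum_{m,n,c}d(m)d(n)\frac{S(\ell m,\pm n;c)}cW_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big)W_3\Big(\frac cC\Big).$$
Here the $W_i$ are weights, $1\ll M,N\le T^{2+\varepsilon}$, and $C=\sqrt{\ell MN}/T$. We shall prove, uniformly in these data, that
$$\mathcal K(\ell)\preccurlyeq T\ell^{-1/2}+\ell^{1/2}+\ell^{-1/2}\sum_{q\mid\ell}\sum_{g\in\mathcal E(q)}T^{2\theta_g}\Lambda_g.\tag{7.3}$$

**Step 2: Voronoi summation.** For $(a,c)=1$, Voronoi's formula [IK, §4.5] states that
$$\sum_md(m)e\Big(\frac{am}c\Big)W\Big(\frac mM\Big)=\frac1c\int\Big(\log\frac x{c^2}+2\gamma\Big)W\Big(\frac xM\Big)dx+\frac Mc\sum_{m\ne0}d(|m|)e\Big(-\frac{\bar am}c\Big)\check W\Big(\frac{mM}{c^2}\Big).$$
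Here $\check W(y)$ is the integral of $W(x)$ against $-2\pi Y_0(4\pi\sqrt{xy})$ for $y>0$, and against $4K_0(4\pi\sqrt{x|y|})$ for $y<0$. It is negligible for $|y|>T^\varepsilon$. On each dyadic range it is $T^\varepsilon$ times a weight.

Open the Kloosterman sum. Put $\delta=(c,\ell)$, $c=\delta c_1$ and $\ell=\delta\ell_1$. Apply Voronoi summation to $m$ modulo $c_1$ and to $n$ modulo $c$.

By inclusion–exclusion, the terms involving a main term are of two kinds: one main term times the other untransformed sum, or the product of both main terms. The sum over residues is then $R_c(n)$, $R_c(\ell m)$ or $\varphi(c)$. We have $|R_c(n)|\le(n,c)$ and $\sum_{n\le x}(n,c)\le xd(c)$. So all these terms contribute
$$\preccurlyeq\sqrt{MN}\sum_{c\asymp C}\frac{(c,\ell)}{c^2}\preccurlyeq\frac{\sqrt{MN}}C=T\ell^{-1/2}.$$

**Step 3: the dual sums.** Fix $\delta\mid\ell$. Write $\delta=us$ with $u\mid\ell_1^\infty$ and $(s,\ell_1)=1$, and put $r=u\ell_1$. Then $\ell=rs$ and $(r,s)=1$. The condition $(c_1,\ell_1)=1$ is equivalent to $(c_1,r)=1$. The Chinese remainder theorem for $c=u\cdot sc_1$ gives
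$$\sum_{a\bmod c}^{*}e\Big(-\frac{\overline{a\ell_1}\,m}{c_1}\mp\frac{an}c\Big)=R_u(n)S(sm\bar r,\pm n;sc_1).$$
The remaining contribution of $\delta$ is therefore
$$\sum_{(c_1,r)=1}\frac{\delta\sqrt{MN}}{c^3}W_3\Big(\frac cC\Big)\sum_{m,n\ne0}d(|m|)d(|n|)R_u(n)S(sm\bar r,\pm n;sc_1)\check W_1\Big(\frac{mM}{c_1^2}\Big)\check W_2\Big(\frac{nN}{c^2}\Big).\tag{7.4}$$
Allowing either sign in the Kloosterman sum, we may assume $m,n>0$. Put
$$M_0=\frac{C^2}{\delta^2M}\preccurlyeq\frac\ell{\delta^2},\qquad N_0=\frac{C^2}N\preccurlyeq\ell.$$
Restrict smoothly to dyadic ranges $m\asymp M'\preccurlyeq M_0$ and $n\asymp N'\preccurlyeq N_0$. Let $\eta=(M'N'/M_0N_0)^{1/2}\preccurlyeq1$. Then
$$\frac{\delta\sqrt{MN}}{C^2}=\frac\eta{\sqrt{M'N'}},\qquad\frac1c=\frac{\sqrt r}u\cdot\frac1{sc_1\sqrt r},\qquad\frac{\sqrt{smn}}{sc_1\sqrt r}\asymp\frac\eta T.$$

After separating variables, this part of (7.4) is a superposition, of total mass $\preccurlyeq\eta\sqrt r/u$, of sums of the form (K). In these sums $X=T/\eta$ and
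$$a_{sm}=\frac{d(m)}{\sqrt m}W_4\Big(\frac m{M'}\Big),\qquad b_n=\frac{d(n)R_u(n)}{\sqrt n}W_5\Big(\frac n{N'}\Big),$$
with $a$ supported on multiples of $s$. Both sequences have length $\preccurlyeq\ell$. Also $\|a\|_2\preccurlyeq1$ and $\|b\|_2\preccurlyeq u$. The error term in (K) thus contributes $\preccurlyeq\sqrt r\le\ell^{1/2}$.

For $\psi\in V_g$, Lemma 6 and the identity $R_u(n)=\sum_{v\mid(u,n)}v\mu(u/v)$ give
$$\psi[a]\preccurlyeq(s/\ell)^{1/2}\Lambda_g^{1/2},\qquad(w_r\psi)[b]\preccurlyeq u\ell^{-1/2}\Lambda_g^{1/2}.$$
Since $\dim V_g\le d(\ell)$, the form $g$ contributes
$$\preccurlyeq\frac{\eta\sqrt r}u\Big(\frac T\eta\Big)^{2\theta_g}\frac{u\sqrt s}\ell\Lambda_g\preccurlyeq\ell^{-1/2}T^{2\theta_g}\Lambda_g.$$
Summing over $\delta$ and the dyadic ranges proves (7.3).

**Step 4: conclusion.** By (7.3), and since $T\le Q$,
$$\sum_{\ell\le Q}\frac{|\mathcal K(\ell)|}{\sqrt\ell}\preccurlyeq T+\sum_{q\le Q}\frac1q\sum_{g\in\mathcal E(q)}T^{2\theta_g}\Lambda_g\le T+\int_{|t|\le T^\varepsilon}E(Q,t)\,dt.$$
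Apply Proposition 7. First choose $\alpha$ close to $1$, and then choose $\varepsilon$ small in terms of $J$. This proves (7.2), and hence Theorem 2. ∎
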